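\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\PGL}{PGL}
\def\D{\mathbb{D}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\W{\mathcal{W}}
\def\B{\mathcal{B}}
\def\LL{\mathcal{L}}
\def\HH{\mathcal{H}}
\newcommand{\QHD}{\texorpdfstring{$\mathbb{Q}$HD}{QHD}}

\title[Existence of \QHD{} degenerations]{Existence of rational homology disk degenerations of elliptic surfaces}
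\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canedo and Urz\'ua listed the fibers that can occur when elliptic surfaces of Kodaira dimension one have a rational homology disk (\QHD) degeneration with nef canonical class. We determine exactly which surfaces with these fibers are limits, over a base of any genus and with any number of singularities. If the $j$-invariant is not constant, all of them are. If it is constant, the singularities that are not log terminal create a global obstruction, which we compute: it is governed by the sections of one line bundle on the base curve. The obstruction vanishes when the genus of the base is at most $\chi(\O)$, and it occurs for every larger genus. Whenever a smoothing exists, a projective one exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

A normal complex surface singularity is a \emph{\QHD{} singularity} if it has a smoothing whose Milnor fiber is a rational homology disk. Wahl's conjecture that these singularities are weighted homogeneous is now a theorem \cite{BPSS,PS1}, so their resolution graphs are the ones in \cite{BS}. The log terminal ones are the Wahl singularities $\frac1{n^2}(1,nq-1)$. Three more are strictly log canonical, and the rest are not log canonical.

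We use the terminology of \cite{CU}. A \emph{\QHD{} surface} is a normal projective surface $W$ all of whose singular points are \QHD. A \emph{\QHD{} smoothing} of $W$ is a proper flat family $(W\subset\W)\to(0\in\D)$ whose other fibers $W_t$ are nonsingular and projective, and whose Milnor numbers are all zero. We call it \emph{projective} if $\W\to\D$ is projective. Our starting point is the following theorem, due to Kawamata for Wahl singularities and to Canedo and Urz\'ua in general.

\begin{theorem}[{\cite[Thm.~4.2]{Kaw}, \cite[Thm.~1.2]{CU}}]\label{old}
If a \QHD{} surface $W$ with $K_W$ nef has a \QHD{} smoothing with $\kappa(W_t)=1$, then $W$ has an elliptic fibration $f\colon W\to B$. Each fiber through a singular point belongs to an explicit list of modifications of the Kodaira fibers $yI_n$, $II$, $III$, $IV$.
\end{theorem}

This is a necessary condition on $W$. Smoothings were constructed in \cite{Urz,LL,CU} for surfaces with $p_g=q=0$ and at most two modified fibers. Those constructions follow Lee and Park \cite{LP}, and rest on the vanishing of $H^2$ of the tangent sheaf, which fails for most elliptic surfaces. We complete Theorem \ref{old} to a necessary and sufficient condition. It turns out that the list of fibers does not suffice.

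Let $W$ be singular, let $g$ be the genus of $B$, and put $L=f_*\omega_{W/B}$, a line bundle of degree $\chi=\chi(\O_W)$. If the $j$-invariant of $f$ is constant, it is $0$ or $1728$, and we put $w=4$ or $w=6$ respectively. In that case we attach to each $p\in B$ an invariant $\nu_p\in\{-\infty,0,1\}$, whose values are as follows (Definition \ref{nu}, Proposition \ref{nonlc}).
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|}
\hline
Singular points of $W$ over $p$ & $\nu_p$\\ \hline
none, or only Wahl points & $-\infty$\\
a non log canonical point, fiber of type $II$ & $0$\\
a non log canonical point, fiber of type $III$ or $IV$ & $1$\\ \hline
\end{tabular}
\end{center}
Fibers with a strictly log canonical point have moduli, and $\nu_p$ is then read off from an anticanonical pencil on a del Pezzo surface (Remark \ref{lc}). Let $Z$ be the sum of the points with $\nu_p=1$.

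\begin{theorem}\label{main}
Let $W$ be a singular \QHD{} surface with $K_W$ nef. Then $W$ has a \QHD{} smoothing with $\kappa(W_t)=1$ if and only if it has an elliptic fibration $f\colon W\to B$ with $K_W$ numerically a positive multiple of the fiber, and one of the following holds:
\begin{itemize}
\item[(a)] $j$ is not constant;
\item[(b)] $j$ is constant and $\nu_p=-\infty$ for all $p$;
\item[(c)] $j$ is constant and $H^0(B,L^{w}(-Z))\neq0$.
\end{itemize}
In that case the smoothing can be chosen projective.
\end{theorem}

The multiple fibers of $W_t$ are determined in Proposition \ref{fibration}. The theorem gives the exact range in which the converse of Theorem \ref{old} holds.

\begin{corollary}\label{range}
Fix $g\geq0$ and $\chi\geq1$. Consider the singular \QHD{} surfaces $W$ with $\chi(\O_W)=\chi$ that are elliptic over a curve of genus $g$, with $K_W$ numerically a positive multiple of the fiber. All of them have a \QHD{} smoothing if and only if $g\leq\chi$.
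\end{corollary}

For $g=2$ and $\chi=1$ we give two surfaces with the same singularities and the same dual graphs of fibers, exactly one of which has a \QHD{} smoothing (Example \ref{example}). Case (a) of Theorem \ref{main} comes from a statement that needs no assumption on Milnor numbers.

\begin{theorem}\label{nonisotrivial}
Let $W$ be a normal projective surface with an elliptic fibration of nonconstant $j$-invariant. Assume that $K_W$ is $\Q$-Cartier and numerically trivial on the fibers. Then any $\Q$-Gorenstein deformations over $\C[[t]]$ of the singular points of $W$ are induced by a projective deformation of $W$ over $\C[[t]]$.
\end{theorem}

Section \ref{s2} collects what we use from the literature, and Section \ref{s3} extends $f$ to any smoothing. In Section \ref{s4} we deform neighborhoods of fibers and glue them along the $j$-function, which proves Theorem \ref{nonisotrivial}. That constant $j$ is special for deformations of nonsingular elliptic surfaces goes back to Kas and Seiler \cite{Kas,Sei}. For constant $j$ one Weierstrass coefficient vanishes on $W$, and its leading term in a smoothing is a section of $L^w$. Sections \ref{s5} and \ref{s6} determine which leading terms each fiber allows. The restriction comes from an elliptic pencil on the Milnor fiber. We conclude in Section \ref{s7}.

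\section{Basics on \QHD{} singularities and elliptic fibers}\label{s2}

A deformation is \emph{$\Q$-Gorenstein} if it is locally the quotient of an equivariant deformation of the index one cover. Tangent sheaves are denoted by $\Theta$.

\begin{remark}\label{facts}
Let $P$ be a \QHD{} singularity, and let $C$ be the reduced exceptional divisor of its minimal resolution. We use these facts; see \cite[Rem.~2.12, Prop.~2.15, Thm.~5.6]{CU}, \cite{Wah} and \cite[\S\S2--3]{PS2}.
\begin{itemize}
\item[(1)] $P$ is rational and not Gorenstein, so all curves of $C$ have negative discrepancy. Either $P$ is Wahl, or $C$ is a star whose central curve has valency $3$ or $4$. In valency $4$ it is not log canonical.
\item[(2)] The minimal resolution lowers $K^2$ by the number of curves in $C$. The sum $\sum_{E\subset C}(-E^2-3)$ is $0$ in valency $4$, and $1$ otherwise.
\item[(3)] Every \QHD{} smoothing is $\Q$-Gorenstein, and comes from one of finitely many one-dimensional components of $\Def(P)$, the \emph{\QHD{} components}. After a finite base change, the family over such a component is $\Spec R\to\Spec\C[\tau]$, where $R$ is positively graded and $\tau$ has weight $1$. We call it the \emph{graded smoothing}. If $P$ is not Wahl, weights in $R/(\tau)$ are orders of vanishing along the central curve.
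\end{itemize}
\end{remark}

A \emph{formal \QHD{} smoothing} of $P$ is a deformation induced by a nonconstant formal arc in a \QHD{} component.

\begin{lemma}\label{K2}
A smoothing of a \QHD{} surface $W$ is \QHD{} if and only if $K_{W_t}^2=K_W^2$. If $W$ has a projective deformation over $\C[[t]]$ that is a formal \QHD{} smoothing at each singular point, then $W$ has a projective \QHD{} smoothing.
\end{lemma}

\begin{proof}
By Remark \ref{facts}, Noether's formula holds on $W$. So the sum of the Milnor numbers is $\chi_{top}(W_t)-\chi_{top}(W)=K_W^2-K_{W_t}^2$. In the second statement, the generic fiber is nonsingular with $K^2=K_W^2$. Thus $[W]$ is in the closure of the locus of such surfaces in the Hilbert scheme, and we take a general curve through $[W]$ in this closure.
\end{proof}

Elliptic fibrations have connected fibers and need not have sections. Let $f\colon W\to B$ be one, with $W$ normal and $K_W$ numerically trivial on the fibers. The \emph{germ} of $W$ at $p\in B$ is $V=V_p=f^{-1}(U)$, where $U$ is a small disk with coordinate $s$ centered at $p$. We write $U^*=U\setminus\{p\}$. Let $\omega$ generate $f_*\omega_V$. Its divisor is vertical and numerically trivial, so by Zariski's lemma
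\begin{equation}\label{lambda}
\Div\omega=\lambda\Div s,\qquad 0\leq\lambda<1.
\end{equation}
Here $\lambda<1$ because $\omega/s$ is not regular. Let $a=a_p$ be the denominator of $\lambda$. Then $G=\frac1a\Div s$ is an integral Weil divisor. The \emph{type} of $V$ is the Kodaira type of its relatively minimal nonsingular model $S\to U$.

From the classification we need only the following statements about germs.

\begin{theorem}[{\cite[Thm.~4.2]{Kaw}, \cite[\S4, Cor.~6.2, Table~4]{CU}}]\label{list}
Let $V$ have only \QHD{} singularities. Then $\lambda=1-1/a$. If $V$ is singular, its type is $yI_n$ with $n\geq1$, $II$, $III$ or $IV$. In type $yI_n$ it has $n$ singular points, all Wahl. In type $II$, if all its singular points are Wahl, there are at most two.
\end{theorem}

Our $\lambda$ includes the term $1-1/y$ of a multiple fiber of $S$, which is counted separately in \cite{CU}.

The Jacobian of $f$ has an equation $y^2=x^3+A_4x+A_6$, and $j$ is a M\"obius function of $A_4^3/A_6^2$. When $W$ has rational singularities, $A_i\in H^0(B,L^i)$ and the equation is minimal. If $j$ is constant and a fiber of type $II$ or $IV$ occurs, then $A_4=0$ and $w=4$. If $j$ is constant and type $III$ occurs, then $A_6=0$ and $w=6$. In both cases, and in deformations of these, we write $h=A_w$ and call the other coefficient $b$.

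\section{The elliptic fibration of a \QHD{} smoothing}\label{s3}

We need to extend the fibration to an arbitrary \QHD{} smoothing, whose total space may be neither log terminal nor projective. So we give a direct argument.

\begin{proposition}\label{fibration}
Let $W$ be a singular \QHD{} surface with $K_W$ nef, and let $\W\to\D$ be a \QHD{} smoothing with $\kappa(W_t)=1$. After shrinking $\D$:
\begin{itemize}
\item[(1)] $W$ has an elliptic fibration $f\colon W\to B$ with $K_W\equiv cF$, where $F$ is a fiber and $c>0$. It extends to $\mathbf f\colon\W\to\B$, with $\B\to\D$ a smooth family of curves.
\item[(2)] $\LL=\mathbf f_*\omega_{\W/\B}$ is a line bundle extending $L$, and the Weierstrass coefficients of $\mathbf f$ are holomorphic sections of $\LL^4$ and $\LL^6$.
\item[(3)] Near each fiber of $f$, we can extend $s$ and $\omega$ to $\W$ so that \eqref{lambda} still holds. The multiplicities of the multiple fibers of $W_t$ are the numbers $a_p>1$.
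\end{itemize}
\end{proposition}

\begin{proof}
(1) We have $0\leq K_W^2=K_{W_t}^2\leq0$, so $W_t$ is minimal. By semicontinuity some multiple of $K_W$ moves. On the minimal resolution write it as $M+N$, moving part plus fixed part. It is nef with square zero, so $M^2=M\cdot N=N^2=0$. Hence $M$ defines a fibration, and $M+N$ is numerically a positive multiple of its fiber. The fibration descends to $W$, and it is elliptic by adjunction.

Let $f_t\colon W_t\to B_t$ be the elliptic fibration. For $n$ large and divisible, $nK_\W$ is Cartier, and $nK_W$ and $nK_{W_t}$ are pull-backs of very ample nonspecial divisors on $B$ and $B_t$. Take two sections of $nK_\W$ that are independent on $W$. Their ratio, together with $t$, is a proper submersion near a general $F$. So $F$ deforms to a family of elliptic curves in $W_t$, and these are fibers of $f_t$. Pairing with an ample class in $H^2(W,\Q)=H^2(\W,\Q)$ gives $K_{W_t}\equiv cF_t$ with the same $c$.

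Semicontinuity of $h^0(nK)$ now gives $g(B_t)\geq g$. Since $W$ is singular, $\chi>0$ by Theorem \ref{list}, and so $g(B_t)\leq q(W_t)\leq q(W)=g$. Thus $h^0(nK)$ is constant, and $|nK_\W|$ defines a morphism over $\D$. The central fiber of its image $\B$ contains $B$ and has the same Hilbert polynomial, so it is $B$.

(2) As $\mathbf f$ is equidimensional, $\LL$ is reflexive, hence invertible. The map $\LL|_B\to L$ is injective and both sides have degree $\chi$, so it is an isomorphism. The coefficients are holomorphic off the discriminant and on the general $B_t$. By Cauchy's formula they are holomorphic on $\B$.

(3) By (2), $\omega$ extends to a generator of $\mathbf f_*\omega_{\W/\D}$ near $p$. By Kodaira's formula its divisor is $\sum(1-1/m_i)\mathbf f^*D_i$, where the $D_i$ are the branches at $p$ of the curve traced by the multiple fibers, and $m_i\geq2$ are the multiplicities. Restricting to $W$ gives
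\[\sum_i(1-1/m_i)(D_i\cdot B)_p=\lambda<1.\]
So there is at most one branch. If there is one, it is transversal to $B$ and $m_1=a_p$, and we let $s$ be its equation.
\end{proof}

\section{Gluing deformations of fibers}\label{s4}

In this section $W$ is a normal projective elliptic surface with $K_W$ numerically trivial on the fibers. For a germ $V$, let $V'\to V$ be the normalized cyclic cover $u^a=s$. It is \'etale in codimension one. By \eqref{lambda}, $G$ and $K_V$ generate the same subgroup of each local class group. So near a singular point $V'$ is a disjoint union of index one covers.

\begin{definition}\label{formal}
A \emph{deformation of $V$} over $\C[t]/(t^n)$ is a $\mu_a$-equivariant deformation of the pair $(V',u)$. We identify it with its quotient, which maps to $U$ by $s=u^a$. A \emph{formal deformation} is a compatible system of these. If $h=0$ on $V$ and the deformation has $h=t^kh_0+O(t^{k+1})$ over $U^*$ with $h_0\neq0$, we call $h_0$ its \emph{leading term}.
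\end{definition}

A convergent $\Q$-Gorenstein family in which \eqref{lambda} holds gives a formal deformation.

\begin{lemma}\label{extend}
Take a deformation of $V$ over $\C[t]/(t^n)$, and extend to $\C[[t]]$ the $\Q$-Gorenstein deformations that it induces at the singular points. Then it extends to a formal deformation of $V$ inducing those.
\end{lemma}

\begin{proof}
We lift one order at a time. Coherent sheaves on $V$ have no $H^2$, so the equivariant local liftings of $V'$ glue. The eigensheaf containing $u$ is $u\,\O_V(G)$, so the obstruction to lifting $u$ lies in $H^1(\O_V(G))$. Changing the gluing by a class in $H^1(\Theta_V)$ changes the obstruction by its image under
\[\Theta_V\to\O_V(G),\qquad\xi\mapsto\xi(u)/u=\xi(s)/(as).\]
It suffices to prove that this map is onto on $H^1$.

Let $\Gamma\leq G$ be the reduced fiber. The image sheaf lies in $\O_V(\Gamma)$ with finite colength, so $H^1(\Theta_V)\to H^1(\O_V(\Gamma))$ is onto. The sheaf $R^1f_*\O_V(G)$ is a summand of the first direct image of $\O_{V'}$. That direct image embeds in the one of a resolution of $V'$, which is locally free \cite[III.11.2]{BHPV}. Hence $R^1f_*\O_V(G)$ is a line bundle.

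So $R^1f_*\O_V(\Gamma)\to R^1f_*\O_V(G)$ is onto provided that its dual is an isomorphism. By relative duality the dual is $f_*\omega_V(-G)\to f_*\omega_V(-\Gamma)$. The divisor of $s^i\omega$ is an integral multiple of $G$, so it is $\geq\Gamma$ exactly when it is $\geq G$. Thus the two sheaves are equal.
\end{proof}

Call two pairs of coefficients in $\O(U^*)[[t]]$ \emph{equivalent} if they differ by a change of the coordinate $s$ and a rescaling $(A_4,A_6)\mapsto(\epsilon^4A_4,\epsilon^6A_6)$, both trivial modulo $t$.

\begin{lemma}\label{etale}
Suppose that $A_4$, $A_6$ and $d(A_4^3/A_6^2)$ have no zeros on $U^*$. Then every formal deformation of $(A_4,A_6)$ over $U^*$ is equivalent to the constant one.
\end{lemma}

\begin{proof}
By the implicit function theorem, a change of coordinate makes $A_4^3/A_6^2$ independent of $t$. A rescaling then makes $A_6/A_4$ independent of $t$. These two ratios determine the pair.
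\end{proof}

Fix a nonempty finite set $\Sigma\subset B$ outside which $f$ is smooth.

\begin{lemma}\label{glue}
Take formal deformations of the germs $V_p$, $p\in\Sigma$, and a formal deformation of $(A_4,A_6)$ over $B\setminus\Sigma$. Assume that the coefficients are equivalent over each $U_p^*$. Then a projective deformation of $W$ over $\C[[t]]$ induces all of them.
\end{lemma}

\begin{proof}
Over the open Riemann surface $B\setminus\Sigma$, the fibration has a holomorphic section. Indeed, by the exponential sequence the obstructions lie in $H^1$ of a line bundle and in $H^2$ of a local system. So this part of $W$ deforms together with its Weierstrass equation. An ample line bundle $H$ on $W$ extends to this piece and to each deformed $V_p$, since $H^2(\O)=0$ on each.

Over $U_p^*$ we now have two torsors under the same Jacobian. The isomorphisms between them that match the classes of $H$ in the relative Picard scheme form a torsor under the $(H\cdot F)$-torsion, which is \'etale. So the identity modulo $t$ lifts uniquely to such an isomorphism. The two extensions of $H$ then differ by a line bundle from the base. It is trivial modulo $t$, hence trivial, as $U_p^*$ is Stein. Thus the pieces and the line bundles glue modulo every $t^n$, compatibly. We conclude by GAGA and Grothendieck's existence theorem.
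\end{proof}

\begin{proof}[Proof of Theorem \ref{nonisotrivial}]
Use Lemma \ref{extend} at the points of $\Sigma$, and the constant deformation elsewhere. For small $U_p$, Lemma \ref{etale} gives the hypothesis of Lemma \ref{glue}.
\end{proof}

\begin{proposition}\label{isoglue}
Let $W$ have rational singularities, constant $j$, and a fiber of type $II$, $III$ or $IV$. Take formal deformations of the $V_p$, $p\in\Sigma$. Assume that either all have $h=0$, or their leading terms are the germs of one nonzero section $h_0\in H^0(B,L^w)$. Then, after base changes, they are induced by a projective deformation of $W$ over $\C[[t]]$.
\end{proposition}

\begin{proof}
In the first case a rescaling makes $b$ independent of $t$ over $U_p^*$, and we glue to the constant deformation.

In the second case, base changes arrange that all leading terms occur in the same order $k$. Put $J(h,b)=h^3/b^2$ if $w=4$, and $J(h,b)=h^2/b^3$ if $w=6$. If $h_0$ vanishes to order $e$ at a fiber of type $II$, $III$ or $IV$, then $J(h_0,b)$ has order $3e-2$, $2e-3$ or $3e-4$ there. So it is not constant. By Lemma \ref{etale}, the local pair $(h/t^k,b)$ is equivalent over a small $U_p^*$ to the constant pair $(h_0,b|_{t=0})$. We apply Lemma \ref{glue} with the coefficients $(t^kh_0,b|_{t=0})$ on $B\setminus\Sigma$.
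\end{proof}

\section{Fibers with constant $j$ and their rational models}\label{s5}

Let $V$ be a singular germ with \QHD{} singularities and constant $j$. Thus $a\geq2$. We use the following data, where $d$ is the number of components of the Kodaira fiber.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|c|}
\hline
Type & $m$ & $d$ & Equation & $F^*$\\ \hline
$II$ & $6$ & $1$ & $y^2=x^3+\alpha_0x+s+\beta_0$ & $II^*$\\
$III$ & $4$ & $2$ & $y^2=x^3+(s+\beta_0)x+\alpha_0+\alpha_1s$ & $III^*$\\
$IV$ & $3$ & $3$ & $y^2=x^3+(\alpha_0+\alpha_1s)x+s^2+\beta_1s+\beta_0$ & $IV^*$\\ \hline
\end{tabular}
\end{center}
These equations describe the rational Jacobian surfaces with fiber $F^*$ at $s=\infty$. That fiber has $10-d$ components. We have $h=\alpha_0+\alpha_1s$, with $\alpha_1=0$ in type $II$. Giving $x,y,s$ the weights $2,3,m$ defines an action of $\C^*$, with positive weights, on the space $\C^{d+1}$ of coefficients.

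Let $\overline S\to\P^1$ be the surface with all coefficients zero. It has a $\C^*$-action. Choose $s$ so that $S$ is its germ at $0$. Replacing $S$ by $V$ gives a projective surface $\overline V$, on which $\Div(\omega/s)=-G$.

Let $S'\to S$ be the minimal normal crossings resolution of the fiber. Its fiber consists of a $(-1)$-curve $C_0$ of multiplicity $m$ and three curves $F_i$ with $F_i^2=-n_i$ and multiplicity $m/n_i$. Here $(n_i)=(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. The action fixes $C_0$ pointwise. By \eqref{lambda}, $V$ is crepant to $(S,\lambda\Div s)$. So the log discrepancy $\ell$ over $V$ satisfies
\begin{equation}\label{ell}
\ell(C_0)=\frac ma-1,\qquad\ell(F_i)=\frac m{n_ia}.
\end{equation}
Hence $V$ is log terminal if $a<m$, strictly log canonical if $a=m$, and not log canonical if $a>m$. This computation does not use that $j$ is constant.

The next lemma is a toric form of the slidings of \cite[Def.~3.17, \S4]{CU}.

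\begin{lemma}\label{slide}
\begin{itemize}
\item[(1)] If $a\geq m$, then $V$ has exactly one non-Wahl point $P$, and its central curve is $C_0$.
\item[(2)] If $a\leq m$, the $\C^*$-action lifts to $\overline V$.
\item[(3)] If $a>m$, there is a germ $V^\flat$ with the same type and the same $a$, such that the action lifts to $\overline{V^\flat}$. Its singular points are $d$ Wahl points and a point isomorphic to $P$. The isomorphism of graded rings matches the leading forms of $s$ up to a constant.
\end{itemize}
\end{lemma}

\begin{proof}
If $a<m$, only finitely many exceptional divisors over $S$ have $\ell=1$ \cite[Prop.~2.36]{KM}. So $\C^*$ preserves each of them and acts on $\overline V$. From now on $a\geq m$.

Let $X\to V$ be the minimal resolution. The curves that it contracts have $\ell<1$. The other curves of the fiber have $\ell=1$, and we call them \emph{white}. Comparing $K^2$ on $V$, $X$ and $S$ by Remark \ref{facts}(2), we see that there are $d$ white curves.

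Some curve on $X$ has $\ell\leq0$. By \eqref{ell} its center on $S'$ lies in $C_0$, so $X$ is obtained from $S'$ by blow-ups. Call a blow-up \emph{nodal} if its center is a node of the fiber, and \emph{free} otherwise. The curves with $\ell\leq0$ form a connected set after each blow-up, so there is only one non-Wahl point. The neighbor of $C_0$ in the direction of $F_i$ has $\ell\leq\ell(F_i)<1$, so $C_0$ has at least three contracted neighbors. This proves (1).

By adjunction, a white curve is a $(-1)$-curve meeting the contracted curves or a $(-2)$-curve disjoint from them. Each connected component of the white locus is negative definite, so it contains exactly one $(-1)$-curve. That curve is exceptional over $S'$, so it has at most two neighbors. Thus the component is either a $(-1)$-curve joining two singular points, or a \emph{twig}, attached to the rest of the fiber at one point. The fiber is a tree, so there are as many components of the first kind as Wahl points.

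Let $r$ be the number of twigs. Put $v=1$ if $P$ has valency $4$, and $v=0$ otherwise. By Remark \ref{facts}(2), the sum of $-E^2-3$ over the fiber of $X$ is $1-v-d-r$. On $S'$ the sum is $1-d$. A nodal blow-up preserves it and a free one lowers it by one. So there are exactly $v+r$ free blow-ups.

The oldest curve of a twig comes from a free blow-up. If $v=1$, so does the oldest curve $F_4$ of the fourth branch at $C_0$. It is not white, since then $a>m$ and $\ell(F_4)=m/a$. These are therefore all the free blow-ups. A twig starts on a curve $E$ with $\ell(E)=0$. Its later blow-ups are nodal and give $\ell=1$, so their centers lie on $E$. Hence a twig with $e$ curves lowers $E^2$ by $e$.

If $a=m$, then $v=0$ and $C_0$ is the only curve with $\ell=0$. All centers are nodes or points of $C_0$, so they are fixed by $\C^*$. This proves (2).

Let $a>m$, and put $n_4=1$ if $v=1$. After contracting the twigs, the branch from $C_0$ to $F_i$ is a chain made by nodal blow-ups. Represent its curves by primitive vectors in the lattice with basis $v_0,v_i$ corresponding to $C_0,F_i$. The chain is a regular subdivision of the cone spanned by $v_0$ and $z_0=n_iv_i-v_0$. The function $\ell$ is linear and $\ell(z_0)=1$. Let $\rho$ be the primitive vector of the cone with $\ell(\rho)=0$, and write $\ell=\det(\rho,\cdot)/n$. Then $n$ is an integer, and $n\geq2$ because $0<\ell(v_i)<1$.

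Let $z_1,\dots,z_k$ be the white curves of the chain, numbered from the outside. Each cone $\langle z_j,z_{j-1}\rangle$ is a Wahl point of index $n$, so its determinant is $n^2$. Therefore $z_j=z_0+jn\rho$. Use this formula to define $z_j$ for all $j\geq1$. Every cone $\langle z_j,z_{j-1}\rangle$ is then Wahl.

Let $e$ be the number of curves in the twigs attached to $\rho$. Apply the shear $z\mapsto z+e\det(\rho,z)\rho$ to the rays from $\rho$ to $z_k$, and keep those from $v_0$ to $\rho$. This gives a regular subdivision of $\langle v_0,z_{k+e}\rangle$. It lowers the self-intersection of $\rho$ by $e$ and changes no other. So it has the same self-intersections as the leg of $P$.

Define $V^\flat$ by keeping $z_1,\dots,z_{k+e}$ on each branch and contracting all other curves. All its centers are fixed by $\C^*$, it satisfies \eqref{lambda}, and it has $\sum(k+e)=d$ Wahl points. Its remaining singular point has the same graph as $P$ and the same marked points on $C_0$, hence the same graded ring \cite{Pin}. The curves meeting $C_0$ have the same multiplicities in both fibers. So the two leading forms of $s$ have the same divisor on $C_0$.
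\end{proof}

We now deform $\overline V$ while keeping the components of $F^*$. As in \cite[\S9]{Hac}, an anticanonical divisor removes the obstructions. Since $-K_{\overline V}\sim G$, the dual of $H^2(\Theta_{\overline V}(-\log F^*))$ embeds in the space of reflexive $1$-forms with logarithmic poles on $F^*$. Such forms extend over the resolution of a rational singularity \cite{KS}. The resolution is a rational surface, and the components of $F^*$ are numerically independent. Hence
\begin{equation}\label{H2}
H^2(\overline V,\Theta_{\overline V}(-\log F^*))=0.
\end{equation}

Embed $\overline V$ by a very ample line bundle without higher cohomology, and write $\PGL$ for the group of the ambient space. Let $\HH$ be the flag Hilbert scheme of the surface with the components of $F^*$. By \eqref{H2} and $H^2(\O_{\overline V})=0$, the germ of $\HH$ maps smoothly to the product of the deformation spaces of the singular points. Let $T$ be its pull-back to the normalizations of the \QHD{} components, over all choices of components. It is a finite union of smooth germs, whose base points we call \emph{origins}. By Lemma \ref{K2}, $T$ normalizes the closure of the locus of nonsingular surfaces with $K^2=0$. For these surfaces $\chi(\Theta(-\log F^*))=-10+(10-d)$, so
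\[\dim T=\dim\PGL+d.\]

\begin{lemma}\label{Phi}
The function $s$ extends to an elliptic fibration of the family over $T$, with fiber $F^*$ at infinity and with \eqref{lambda} holding over $\C$. Its Weierstrass coefficients define a holomorphic map $\Phi\colon T\to\C^{d+1}$.
\end{lemma}

\begin{proof}
The family is $\Q$-Gorenstein. We have $h^0(-K)=1$ on $\overline V$, and $h^0(-K)\geq1$ on the general surface by Riemann--Roch. So the anticanonical section extends to a section $\eta$ on the family, with no zeros on $F^*$. The relation $-aK\sim F^*$ persists because $H^1(\O_{\overline V})=0$. Let $s$ be $\eta^a$ divided by an equation of $F^*$, and let $\omega=s/\eta$. The fiber at infinity forces the equation of the Jacobian to have the form in the table, after rescaling $s$. The coefficients vary holomorphically on the circle $|s|=1$, hence as polynomials.
\end{proof}

\begin{lemma}\label{open}
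Let $y\in T$ be a surface with only Wahl singularities. Let $\Xi\subset\C^{d+1}$ be $\C^*$-invariant, with $\Phi(y)$ in its closure. Then $y$ is in the closure of $\Phi^{-1}(\Xi)$.
\end{lemma}

\begin{proof}
We show that the map $T\times\C^*\to\C^{d+1}$, $(y',c)\mapsto c\cdot\Phi(y')$, is open near $(y,1)$. By Remmert's open mapping theorem, it suffices to bound the dimension of its fibers by $\dim\PGL$.

Fix a value, and so a rational Jacobian. By Ogg--Shafarevich theory \cite[Ch.~4]{CDL}, it has countably many torsors with no multiple fiber outside $s=0$. A surface near $y$ is log terminal, so it is obtained from such a torsor by extracting some of the finitely many divisors with $\ell=1$. Its Picard group is countable. So the fiber lies over countably many $\PGL$-orbits in $\HH$.

If the value is not $0$, each $y'$ allows finitely many $c$, and the bound follows. If it is $0$, the torsor is $\overline S$, because an additive fiber is not multiple. As in Lemma \ref{slide}(2), $\C^*$ acts on the surface. So its orbit has dimension at most $\dim\PGL-1$, and the bound follows again.
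\end{proof}

\section{The elliptic pencil on the Milnor fiber}\label{s6}

Let $V$ be as in Section \ref{s5}, with $a\geq m$, and put $V^\flat=V$ if $a=m$. Fix a \QHD{} component $Q$ of $P$, with graded smoothing $\Spec R$ and Milnor fiber $M=\{\tau=1\}$.

The vanishing \eqref{H2} holds for $\overline{V^\flat}$, and $\C^*$ is reductive. So we can build, order by order, an equivariant deformation of $(\overline{V^\flat},F^*)$ that is the graded smoothing at $P$ and is trivial at the Wahl points. An equivariant formal arc in the Hilbert scheme is given by monomials, so this deformation is defined over the $\tau$-line. Let $Y_Q$ be its fiber over $\tau=1$, with the fibration of Lemma \ref{Phi}.

An invariant affine neighborhood of $P$ in this family has a positively graded ring with the same completion as $R$, so it is $\Spec R$. Thus $M$ is an open subset of $Y_Q$, and on $M$ the fibration is given by an element $\tilde s\in R$ of weight $m$.

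\begin{definition}\label{nu}
Let $\nu(V,Q)\in\{-\infty,0,1\}$ be the degree of the polynomial $h=\alpha_0+\alpha_1s$ of $Y_Q$, and put $\nu(V)=\min_Q\nu(V,Q)$. For a germ that is nonsingular or has only Wahl points, put $\nu(V)=-\infty$. Finally, $\nu_p=\nu(V_p)$.
\end{definition}

Let $J=h^3/b^2$ or $h^2/b^3$, as in Proposition \ref{isoglue}. From the table we see that
\begin{equation}\label{J}
\begin{aligned}
\nu(V,Q)=-\infty&\iff J_{Y_Q}=0,\\
\nu(V,Q)=1&\iff J_{Y_Q}\text{ has a simple zero at }s=\infty.
\end{aligned}
\end{equation}
The next lemma shows that every smoothing on $Q$ determines this function. In particular $\nu(V,Q)$ does not depend on our choices.

\begin{lemma}\label{limit}
Take a convergent deformation of $V\to U$ in which \eqref{lambda} holds, and which at $P$ is the pull-back of $\Spec R$ by $\tau=t^k$. Then there is $c\neq0$ such that, for general $\sigma$,
\[\lim_{t\to0}J(\sigma t^{km},t)=J_{Y_Q}(c\sigma).\]
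\end{lemma}

\begin{proof}
First, a nonzero homogeneous anticanonical section on $\Spec R/(\tau)$ has weight at least $1$. Indeed, its inverse is a $2$-form without zeros outside the vertex. The discrepancies are negative, so on the minimal resolution this form has divisor $-C-N$ with $N$ effective. The weight is the coefficient of $C_0$ in $N$. It is positive because $C_0$ has valency at least $3$, so that $N\cdot C_0=-(K+C)\cdot C_0<0$.

Give $t$ weight $1/k$. The anticanonical module of the total space, taken modulo $t$, injects into that of the central fiber. So it has no elements of weight less than $1$, and those of weight $1$ are determined by their restrictions.

Consider the anticanonical section $\eta=s/\omega$ of the family. On $V$, the leading forms of $s$ and $\omega$ have weights $m$ and $m-1$, so that of $\eta$ has weight $1$. Hence the leading form of $\eta$ on the family is the unique lift of its leading form on $V$. By \eqref{lambda},
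\[\eta^a=s\,\theta\cdot(\text{unit}),\]
where $\theta$ is a homogeneous generator of $\omega_R^{[-a]}$. So the leading forms of $s$ and $\eta$ determine each other up to constants, both on $V$ and on the family. The same argument applies to the equivariant family. By Lemma \ref{slide}, we conclude that
\[cs=\tilde s+\text{terms of higher weight}\]
for some $c\neq0$.

The weighted blow-up of the total space at $P$ has the chart $(x,t)\mapsto(t^k\cdot x,t)$, with $x\in M$. In it, the surface $s=\sigma t^{km}$ has equation $\tilde s(x)=c\sigma+O(t)$. This surface is a family of genus one curves over the $t$-disk. Its central fiber has a reduced component birational to the smooth fiber of $Y_Q$ over $c\sigma$. A curve of genus one survives in the relatively minimal model. So the family has good reduction to that curve, and the claim follows.
\end{proof}

\begin{corollary}\label{necessary}
Take a convergent \QHD{} smoothing of $V\to U$ in which \eqref{lambda} holds and $h,b$ are holomorphic. If $h=0$, then $\nu(V)=-\infty$. If its leading term does not vanish at $s=0$, then $\nu(V)\leq0$.
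\end{corollary}

\begin{proof}
After a base change, Lemma \ref{limit} applies for some $Q$. The first claim follows from \eqref{J}. In the second case, $h$ is a power of $t$ times a unit. Write $b(\sigma t^{km},t)=t^e(b_0(\sigma)+O(t))$, with $b_0$ a nonzero polynomial. Then $J_{Y_Q}(c\sigma)$ is a constant multiple of $b_0^{-2}$ or of $b_0^{-3}$. So it does not have a simple zero at infinity.
\end{proof}

\begin{proposition}\label{nonlc}
If $V$ is not log canonical, then for every $Q$ we have $\nu(V,Q)=0$ in type $II$, and $\nu(V,Q)=1$ in types $III$ and $IV$.
\end{proposition}

\begin{proof}
The surface $Y_Q$ is log terminal and has $d$ Wahl points. They lie over $s=0$, because $K_{Y_Q}$ is Cartier elsewhere. Suppose that $\deg h$ is smaller than claimed. From the discriminants of the equations in the table, the fiber of the Jacobian over $s=0$ is one of the following:
\[II\colon\ I_0,\ II;\qquad III\colon\ I_0,\ I_1,\ III;\qquad IV\colon\ I_0,\ I_1,\ I_2,\ II,\ IV.\]
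The last entry of each list is impossible by \eqref{ell}, since $a>m$ and $Y_Q$ is log terminal. By Theorem \ref{list}, each of the others carries fewer than $d$ singular points.
\end{proof}

\begin{remark}\label{lc}
If $a=m$, the index one cover of $\Spec R$ is the anticanonical cone over a del Pezzo surface of degree $md=6$, $8$ or $9$. On it $\tilde s=\gamma^m$, with $\gamma$ of weight $1$. The general fiber of $Y_Q$ is the anticanonical curve $\gamma=s^{1/m}\tau$.

For example, in type $IV$ let $R$ be the ring of invariants of $\frac19(1,4,7)$ in $\C[x,y,z]$, with
\[\tau=xy^2+yz^2+zx^2,\qquad\gamma=c_0xyz+c_1x^3+c_2y^3+c_3z^3.\]
The zeros of $\gamma$ on $C_0$ are the three points blown up to construct $V$. Up to scaling, $h$ is the Aronhold invariant of $\gamma-s^{1/3}\tau$, which is proportional to
\[c_0(216c_1c_2c_3-c_0^3)-24(2c_1+2c_2+2c_3-c_0)\,s.\]
So $\nu(V,Q)=1$ for three general points, and it drops for special ones. We do not use this remark below.
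\end{remark}

We now prove that Corollary \ref{necessary} gives the only restrictions. A \emph{formal smoothing} of a germ is a formal deformation that is a formal \QHD{} smoothing at each singular point.

\begin{proposition}\label{realize}
Let $V$ be a germ with $j$ constantly $0$ or $1728$ and with at worst \QHD{} singularities.
\begin{itemize}
\item[(1)] If $\nu(V)=-\infty$, then $V$ has a formal smoothing with $h=0$.
\item[(2)] Every nonzero germ $h_0$ vanishing to order at least $\nu(V)$ at $s=0$ is the leading term of a formal smoothing.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V$ be nonsingular. Then (1) is trivial. For (2), deform the Weierstrass equation by $h=th_0$. If the fiber is not multiple, $V$ is the minimal resolution of the Weierstrass model, and we resolve simultaneously after a base change. If it is multiple, its type is $aI_0$. Then $V'$ is the pull-back of the Jacobian, $\mu_a$ acts through translation by a torsion section, and this description deforms.

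Now let $V$ be singular. Call $h_0$ \emph{realized} if it is the leading term of a formal smoothing. Nonzero constant multiples of a realized germ are realized, by rescaling $t$.

\medskip\noindent\textbf{Step 1.} \emph{Let $I=(s)$ in type $II$, and $I=(s^2)$ otherwise. If $h_0$ is zero or realized, then every nonzero element of $h_0+I$ is realized.}

Define the vertical vector field $\xi$ by $\iota_\xi\omega=ds$. Along a component of multiplicity $\mu$, the form $\omega$ vanishes to order $\lambda\mu\leq\mu-1$, and $ds$ to order $\mu-1$. So $\xi$ is regular. Classes in $H^1(V,\O_V\,\xi)$ give locally trivial first order deformations of $V$ that preserve $u$. The singularities are rational, so these classes are all the sections $\kappa$ of $L^{-2}$ on $U$.

Over $U^*$, the section $\kappa$ is the Kodaira--Spencer class of the fiber. By homogeneity it changes $h$ by a nonzero constant times $b\kappa$ if $w=4$, and times $b^2\kappa$ if $w=6$. These changes fill $I$. If $h=t^kh_0+\cdots$, we reduce modulo $t^{k+1}$, change the gluing by $t^k\kappa$, and continue by Lemma \ref{extend}. For $h_0=0$, we start from the trivial deformation modulo $t^2$ and prescribe $\tau=t^2$ at the singular points.

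\medskip\noindent\textbf{Step 2.} \emph{Part (1) holds, and $1$ is realized if $\nu(V)\leq0$.}

If $a>m$, the type is $II$ and $\nu(V)=0$, by Proposition \ref{nonlc}. Any arc of smoothings in $T$ has $h=\alpha_0(t)$, which is nonzero by Corollary \ref{necessary}.

Let $a\leq m$. Arbitrarily near an origin of $T$ there are surfaces with only Wahl singularities and $\deg h=\nu(V)$. These are the origin itself if $a<m$, and the fibers of the family defining a suitable $Y_Q$ if $a=m$. Among the equations with smooth fiber at $s=0$, let $\Xi$ consist of those with $h=0$ for part (1), and of those with $h$ a nonzero constant for the second claim. By Lemma \ref{open}, the origin is in the closure of $\Phi^{-1}(\Xi)$. The surfaces in $\Phi^{-1}(\Xi)$ are nonsingular by Theorem \ref{list}. An arc from the origin into this set gives what we want.

Steps 1 and 2 settle type $II$. From now on the type is $III$ or $IV$.

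\medskip\noindent\textbf{Step 3.} \emph{If $\nu(V)\leq0$, every unit is realized.}

Here $a\leq m$, so the vector field $\varepsilon$ generating the $\C^*$-action is regular on $V$. The time $c$ flow of $s\varepsilon$ is an automorphism of the germ $V$. It is given by
\[(x,y,s)\mapsto(\epsilon^2x,\epsilon^3y,\epsilon^ms),\qquad\epsilon=(1-mcs)^{-1/m}.\]
It turns a smoothing with leading term $1$ into one with leading term $\epsilon^{-w}=1-wcs+\cdots$. Since $c$ is arbitrary, Step 1 gives all units.

\medskip\noindent\textbf{Step 4.} \emph{The germ $s$ is realized.}

If $\nu(V)=1$, take any arc of smoothings in $T$. By Corollary \ref{necessary}, it has $h\neq0$, and its leading term is a polynomial of degree at most $1$ that vanishes at $0$.

Let $\nu(V)\leq0$ and $c\in\C$. Apply Proposition \ref{isoglue} to $\overline V$ and the section $h_0=1+cs$. At $0$ we use Step 3. At infinity we use the equation with $h=th_0$, which keeps the fiber $F^*$. The result is a formal arc in $\HH$ whose generic surface is nonsingular with $K^2=0$, so it lifts to $T$. Its fibration is given by $|F^*|$, so it agrees with that of Lemma \ref{Phi} up to a change of coordinate that is trivial modulo $t$. Hence $\alpha_1/\alpha_0$ tends to $c$ along this arc.

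There are finitely many origins and $c$ is arbitrary. So at some origin the meromorphic function $\alpha_1/\alpha_0$ is not holomorphic. As $T$ is smooth, it has a polar divisor there. So it tends to infinity along some arc of smoothings, and this arc has leading term a multiple of $s$.

Together with Step 1, this proves (2).
\end{proof}

\section{Existence of \QHD{} degenerations}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the smoothing exists. Proposition \ref{fibration} gives the fibration. Let $j$ be constant. By Theorem \ref{list} a fiber of type $II$, $III$ or $IV$ occurs, so $h\in H^0(\B,\LL^w)$ vanishes on $B$. By Proposition \ref{fibration}, we can apply Corollary \ref{necessary} at each fiber with a non-Wahl point. If $h=0$, we get (b). Otherwise the leading term of $h$ is a nonzero section of $L^w$ that vanishes on $Z$, and we get (c).

Conversely, in case (a) we apply Theorem \ref{nonisotrivial} to \QHD{} smoothings of the singular points. In case (b) we use Proposition \ref{realize}(1) at each point of $\Sigma$. In case (c) we use Proposition \ref{realize}(2) for the germs of a nonzero section of $L^w(-Z)$. In these two cases we glue by Proposition \ref{isoglue}. Lemma \ref{K2} then gives a projective \QHD{} smoothing. Since $K_W$ is nef, so is $K_{W_t}$ for very general $t$. It has square zero and positive degree, so $\kappa(W_t)=1$.
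\end{proof}

\begin{example}\label{example}
Let $B$ have genus $g\geq2$. Choose a reduced divisor $Z=\Div r$ of degree $3\chi$, where $r$ is a section of $L^3$ and $\deg L=\chi\geq1$. The surface $y^2=x^3+r^2$ has $3\chi$ fibers of type $IV$.

In each of them, pass to $S'$, blow up the three nodes, and then blow up a general point of each new curve. This produces a star with central self-intersection $-4$ and three legs $[2,4]$, which is a \QHD{} graph. It is the configuration IV.v3.a of \cite{CU} with parameter $1$, and it has $a=4$. Contract these stars to obtain $W$. Then
\[K_W\equiv\Big(2g-2+\chi+\tfrac94\chi\Big)F,\qquad L^4(-Z)\simeq L,\]
and $\nu_p=1$ for every $p\in Z$.

Any \QHD{} smoothing of $W$ has $\kappa(W_t)=1$. Indeed, $\kappa(W_t)\leq1$ by semicontinuity, while $b_1(W_t)=2g\geq4$ and $\chi\geq1$ exclude $\kappa(W_t)\leq0$. So by Theorem \ref{main},
\[W\text{ has a \QHD{} smoothing}\iff H^0(B,L)\neq0.\]

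Let $g>\chi$. The classes of effective divisors of degree $3\chi$ form a variety of dimension $\min(g,3\chi)>\chi$. The cubes of effective classes of degree $\chi$ form one of dimension $\chi$. So for general $Z$ we have $H^0(L)=0$, and $W$ has no \QHD{} smoothing.

On the other hand, let $g=2$ and $\chi=1$, and let $q\in B$ be a point that is not a Weierstrass point. Take $L=\O_B(q)$ and a general $Z\in|3q|$. This $W$ has a \QHD{} smoothing. Its three singular points and its dual graphs are the same as those of the surface given by a general $Z$.
\end{example}

\begin{proof}[Proof of Corollary \ref{range}]
For $g>\chi$ we use Example \ref{example}. Let $g\leq\chi$. We may assume that $j$ is constant. If $w=4$, then $A_6$ has a double zero at each point of $Z$, so $\deg Z\leq3\chi$. If $w=6$, then $A_4$ vanishes on $Z$, so $\deg Z\leq4\chi$. In both cases $\deg L^w(-Z)\geq\chi\geq g$, and condition (c) of Theorem \ref{main} holds by Riemann--Roch.
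\end{proof}

\end{document}
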